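\documentclass[aip,graphicx]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{The reconstruction of the electromagnetic potential from local inertial frames in Einstein-Maxwell theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garat has asserted an isomorphism between electromagnetic gauge transformations and local Lorentz transformations of the tetrads that diagonalize the stress-energy tensor. For fields on an open set this fails, already in the Reissner-Nordstr\"om geometry. We prove an exact equivalence that replaces it. For every nowhere vanishing electromagnetic field, null or non-null, the tetrad built from a generic potential determines that potential through an explicit local formula. The field need not be known in advance: the tetrad alone fixes the metric and fixes the potential up to one constant factor, which the Einstein equations reduce to a sign. Einstein-Maxwell solutions in a generic gauge thereby correspond one to one to the solutions of explicit third order equations for a tetrad. In the non-null case we characterize the tetrads that occur and the gauges that cannot be recovered, and show that two derivatives of the tetrad are necessary and sufficient. We also decide when the correspondence is generically injective for arbitrary gauge vectors and Lorentz transformed blades.
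\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Reference \cite{A} attaches to a non-null electromagnetic field $f$ a family of orthonormal tetrads that diagonalize its stress-energy tensor. Let $\xi$ be the extremal field \cite{MW}, the purely electric duality rotation of $f$, and let $X,Y$ be two auxiliary fields, called gauge vectors. The tetrad consists of the unit vectors along
\begin{equation}
U^{\alpha}\propto\xi^{\alpha\lambda}\xi_{\rho\lambda}X^{\rho},\quad
V^{\alpha}\propto\xi^{\alpha\lambda}X_{\lambda},\quad
Z^{\alpha}\propto\ast\xi^{\alpha\lambda}Y_{\lambda},\quad
W^{\alpha}\propto\ast\xi^{\alpha\lambda}\ast\xi_{\rho\lambda}Y^{\rho}.
\label{tetrad}
\end{equation}
The pair $(U,V)$ spans a timelike plane, blade one, and $(Z,W)$ spans its orthogonal complement, blade two. If $X$ and $Y$ are potentials, gauge transformations boost the first pair and rotate the second, apart from discrete transformations. The corresponding groups are called LB1 and LB2.

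From this Garat concluded that local inertial frames and electromagnetic gauge are isomorphic \cite{EQ}. The recent form of the assertion admits a kernel on each blade separately, but states that the joint map into $\mathrm{LB1}\otimes\mathrm{LB2}$ is an isomorphism whose kernel consists of the constants (Theorem 7 of \cite{POIN}, Section VI of \cite{SING}). Null fields are not covered. We will determine when a tetrad really does fix the gauge, and construct the inverse map.

Our spacetime $(M,g)$ is connected, four-dimensional and of signature $-+++$, and all fields are smooth. We write $f=dA$ and use repeatedly the identity
\begin{equation}
d\omega(P,Q)=P\,\omega(Q)-Q\,\omega(P)-\omega([P,Q])
\label{cartan}
\end{equation}
for a one-form $\omega$ and vector fields $P,Q$. Let $R$ be the scalar curvature and $S$ the trace-free Ricci tensor. The Einstein-Maxwell equations, with any cosmological constant, are
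\begin{equation}
d\ast f=0,\qquad dR=0,\qquad
S_{\mu\nu}=T[f]_{\mu\nu}:=f_{\mu\lambda}f_{\nu}{}^{\lambda}+\ast f_{\mu\lambda}\ast f_{\nu}{}^{\lambda}.
\label{EM}
\end{equation}
They are assumed only where we say so. The coframe dual to a tetrad $(U,V,Z,W)$ is written $(u,v,z,w)$. A tetrad comes with its timelike member marked, so it determines $g$.

We call $f$ non-null if at least one of its two invariants is nonzero. A tetrad is \emph{adapted} if $U,V$ span blade one and $Z,W$ span blade two. Either $U$ or $V$ may be the timelike member. In an adapted tetrad
\begin{equation}
f=E\,u\wedge v+H\,z\wedge w,\qquad (E,H)\neq(0,0).
\label{canon}
\end{equation}
Every one-form splits along the blades as $\omega=\omega_1+\omega_2$. We call it \emph{regular} where $g(\omega_1,\omega_1)\neq0$ and $\omega_2\neq0$. In (\ref{tetrad}), $U$ lies along $X_1$ and $W$ along $Y_2$, so only the combination $\omega=X_1+Y_2$ matters. Up to signs, (\ref{tetrad}) is the adapted tetrad in which
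\begin{equation}
\omega=a\,u+b\,w,\qquad ab\neq0.
\label{belong}
\end{equation}
We then say that the tetrad \emph{belongs to} $\omega$. Near each point a regular form has such a tetrad, unique up to the signs of its four vectors.

The Reissner-Nordstr\"om geometry shows why the asserted isomorphism needs revision. Take
\begin{equation}
ds^2=-\Phi\,dt^2+\Phi^{-1}dr^2+r^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad \Phi=1-\frac{2m}{r}+\frac{q^2}{r^2},
\end{equation}
with $q\neq0$, $\Phi>0$ and $0<\theta<\pi/2$. Consider either of the forms
\begin{equation}
\omega=-\frac{q}{r}\,dt-q\cos\theta\,d\phi,\qquad\qquad \omega=-\frac{q}{r}\,dt+s\,d\phi ,
\label{RN}
\end{equation}
where $s\neq0$ is constant. The first comes from the gauge vectors of \cite{EQ}. The second comes from $X=Y=\omega$, and it avoids the case set aside in \cite{POIN,SING}, since it is not a multiple of a gradient. For both, $V\propto\partial_r$ and $Z\propto\partial_\theta$.

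Every $\Lambda(t,\phi)$ with small gradient leaves this tetrad unchanged, so the map from $d\Lambda$ to the tetrad of $\omega+d\Lambda$ is not injective. It is not surjective either. Keep $V$ and rotate $(Z,W)$ by an angle $\psi(r)$ with $d\psi/dr\neq0$. The rotated vectors satisfy
\[
[V,Z']=\pm\sqrt{\Phi}\,\frac{d\psi}{dr}\,W' \pmod{Z'},\qquad d\omega(V,Z')=0 .
\]
By (\ref{cartan}), if $\omega+d\Lambda$ annihilates $V$ and $Z'$, it also annihilates $W'$ and so is not regular. Finally, the map is not additive: $\Lambda=\epsilon r$ produces a rapidity $\pm\tanh^{-1}(\epsilon r\Phi/q)$, which is not linear in $\epsilon$.

The commutator in this example also gives the positive result. When both gauge vectors are the same potential $A$, the vectors $V$, $Z$ and $[V,Z]$ all lie in the kernel of $A$. In a generic gauge they are independent, and they reveal the direction of $A$. The equation $dA=f$ then fixes its size algebraically.

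Several earlier ideas are related to this one. Einstein tried to carry electromagnetism in the additional components of a tetrad \cite{EIN}, and Dirac read a velocity field from a potential of constant norm \cite{DIRAC}. Rainich, Misner and Wheeler recovered a non-null field from the metric up to a constant duality rotation, under conditions of fourth order \cite{RAI,MW}. For null fields the conditions reach fifth order, and an arbitrary function of one variable remains if the rays do not twist \cite{GER,LUD,TORRE}. Those results use only the metric. We use the whole tetrad, and in exchange recover the potential with its gauge and its duality angle. The use of successive commutators is standard for Pfaffian systems \cite{BCG}. Where $f\wedge f\neq0$, the generic plane fields below are Lagrangian Engel structures in the sense of Zhao \cite{ZHAO}.

Section \ref{single} treats a given non-null field, and Section \ref{state} removes the need to know the field. Section \ref{general} treats arbitrary gauge vectors and blades. Null fields are treated in Appendix I, and the results are stated as theorems in Section \ref{conclusions}.

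\section{Equivalence for the tetrad of a single potential}
\label{single}

Let $f$ be non-null and take $X=Y=A$, so that $\omega=A$. To any tetrad we associate the plane field $D=\mathrm{span}(V,Z)$ and the one-form
\begin{equation}
\eta=dw(V,Z)\,u-du(V,Z)\,w .
\label{eta}
\end{equation}
By (\ref{cartan}), $du(V,Z)=-u([V,Z])$ and $dw(V,Z)=-w([V,Z])$. Hence $\eta$ annihilates $V$, $Z$ and $[V,Z]$, and it vanishes exactly where $[V,Z]\in D$.

\medskip\noindent\emph{The inverse map.}
Suppose that the tetrad belongs to $A=au+bw$. From (\ref{canon}),
\begin{equation}
0=f(V,Z)=a\,du(V,Z)+b\,dw(V,Z).
\label{isotropic}
\end{equation}
Define $\chi=dA_1(V,Z)$. Since $A_1=au$, we have $du(V,Z)=\chi/a$, and then $dw(V,Z)=-\chi/b$. Substitution in (\ref{eta}) gives
\begin{equation}
\eta=-\frac{\chi}{ab}\,A .
\label{etaA}
\end{equation}
Regularity also gives
\begin{equation}
A\wedge f=bE\;w\wedge u\wedge v+aH\;u\wedge z\wedge w\neq0 .
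\label{AF}
\end{equation}
Where $\chi\neq0$, we can write $A=\lambda\eta$ with $\lambda\neq0$. Then $f=d\lambda\wedge\eta+\lambda\,d\eta$, so $\eta\wedge f=\lambda\,\eta\wedge d\eta$. By (\ref{AF}) these proportional three-forms are nonzero, and therefore
\begin{equation}
A=\frac{\eta\wedge f}{\eta\wedge d\eta}\;\eta .
\label{inverse}
\end{equation}
The right side contains only $f$ and the tetrad with its first two derivatives. It is unchanged by sign changes of the tetrad vectors.

\medskip\noindent\emph{The tetrads that occur.}
Now start from any adapted tetrad on an open set where $\eta\neq0$. It belongs to a potential of $f$ if and only if
\begin{equation}
\eta(U)\,\eta(W)\neq0,\qquad \eta\wedge d\eta\neq0,\qquad
\eta\wedge f=\lambda\,\eta\wedge d\eta,\qquad d(\lambda\eta)=f ,
\label{image}
\end{equation}
where the third condition requires proportionality and defines $\lambda$. Necessity was just shown. Conversely, the first condition and (\ref{canon}) give $\eta\wedge f\neq0$. Thus $\lambda\neq0$, and $\lambda\eta$ is a potential of the form (\ref{belong}).

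Suppose instead that $\eta$ vanishes on a neighbourhood of a point $p$. By the Frobenius theorem, $D$ is tangent to the level surfaces of two local coordinates $x^1,x^2$, and $dx^1,dx^2$ span the same plane as $u,w$. Since $f(V,Z)=0$, any local potential pulls back to a closed form on each level surface. The Poincar\'e lemma with parameters then supplies a gauge in which $A(V)=A(Z)=0$. Adding a constant combination of $dx^1$ and $dx^2$ makes $A$ regular near $p$.

Such a tetrad therefore always belongs to a local potential. The other potentials to which it belongs are exactly the regular forms $A+d\Lambda(x^1,x^2)$, since their difference from $A$ is closed and annihilates $D$.

\medskip\noindent\emph{Generic gauges.}
Write $(A_1)_\nu=\Pi_\nu{}^{\rho}A_\rho$, where $\Pi$ projects on blade one. Since $\Pi V=V$ and $\Pi Z=0$,
\[
\chi=-V^{\rho}Z^{\nu}\nabla_\nu A_\rho+V^\mu Z^\nu\left(\nabla_\mu\Pi_\nu{}^{\rho}-\nabla_\nu\Pi_\mu{}^{\rho}\right)A_\rho .
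\]
For the potential $A+d\Lambda$ this reads
\begin{equation}
\chi=-V^{\mu}Z^{\nu}\,\nabla_\mu\nabla_\nu\Lambda+\chi_0 ,
\label{symbol}
\end{equation}
where $V$, $Z$ and $\chi_0$ depend only on the point and on the value of $d\Lambda$ there. At a point $p$, the values of $d\Lambda$ that make the potential regular form an open dense set. For each such value, $\chi$ is a nonconstant affine function of the Hessian. Thus the two-jets of $\Lambda$ at $p$ that give a regular potential with $\chi(p)\neq0$ form an open dense set.

Give $C^\infty(M)$ its usual Fr\'echet topology, of uniform convergence of all derivatives on compact sets. Taking a finite jet at $p$ is a continuous linear surjection onto a finite-dimensional space, hence an open map. The functions $\Lambda$ whose jet at $p$ lies in a given open dense set therefore form an open dense subset of $C^\infty(M)$. Intersect these subsets over a countable dense set of points. The result is a residual set, dense by Baire's theorem. For every $\Lambda$ in it, $A+d\Lambda$ is regular with $\chi\neq0$ on an open dense subset of the non-null region.

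For example, in the Reissner-Nordstr\"om geometry take $A=-(q/r)\,dt+s\,d(r\phi+\theta)$ with $s\neq0$. This is regular near $\phi=0$. The vectors $V$ and $Z$ lie along $s\phi\,\partial_t+(q/r)\partial_r$ and $\partial_\phi-r\partial_\theta$. The commutator of these two fields is $-s\,\partial_t-(q/r)\partial_\theta$, which is outside their span, so (\ref{inverse}) applies.

\medskip\noindent\emph{Sharpness.}
Exceptional gauges exist for every analytic non-null field on an analytic spacetime. Choose an analytic potential $A$ regular at $p$, and an analytic coordinate $x^0$ with $x^0(p)=0$ and with $Vx^0$ and $Zx^0$ nonzero at $p$. By (\ref{symbol}), the equation $\chi=0$ can be solved for $\partial_0^2\Lambda$ near $(p,d\Lambda=0)$. The Cauchy-Kovalevskaya theorem, with zero data on $x^0=0$, gives a regular gauge with $\eta\equiv0$ near $p$.

Second derivatives of the tetrad cannot be avoided in (\ref{inverse}). Let $A$ be regular at $p$ and let $c\neq0,1$. Choose $\Lambda$ with $d\Lambda=(c-1)A$ at $p$, and with a Hessian $K$ at $p$ such that
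\[
K(P,V)=-d\Lambda(\nabla_PV),\qquad K(P,Z)=-d\Lambda(\nabla_PZ)\qquad\text{for all }P .
\]
A symmetric $K$ with these properties exists provided $d\Lambda([V,Z])=0$ at $p$, and this holds by (\ref{isotropic}). For $A'=A+d\Lambda$, the functions $A'(V)$ and $A'(Z)$ then vanish at $p$ together with their first derivatives. The boost and the rotation from the tetrad of $A$ to that of $A'$ have hyperbolic tangent $\pm A'(V)/A'(U)$ and tangent $\pm A'(Z)/A'(W)$, respectively. So the two tetrads agree to first order at $p$, and $g$ and $f$ are the same, although $A'(p)=cA(p)$.

\section{Equivalence for the full Einstein-Maxwell state}
\label{state}

We now recover $f$ as well. For any tetrad with $\eta(U)\eta(W)\neq0$, define
\begin{equation}
G=G_1\,u\wedge v+G_2\,z\wedge w,\qquad
G_1=\frac{(\eta\wedge d\eta)(W,U,V)}{\eta(W)},\qquad
G_2=\frac{(\eta\wedge d\eta)(U,Z,W)}{\eta(U)} .
\label{G}
\end{equation}
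Suppose that the tetrad belongs to a potential $A=\lambda\eta$ of a non-null field. Evaluating $\eta\wedge f=\lambda\,\eta\wedge d\eta$ on the two triples in (\ref{G}) gives $E=\lambda G_1$ and $H=\lambda G_2$. Hence
\begin{equation}
A=\lambda\eta,\qquad f=\lambda G,\qquad A\wedge f\neq0 ,
\label{three}
\end{equation}
where $\eta$ and $G$ depend on the tetrad alone. Appendix I establishes the same three relations for null fields, with other expressions for $\eta$ and $G$. The next two arguments use only these relations, so they apply to both types.

\medskip\noindent\emph{Uniqueness.}
Suppose that the same tetrad also belongs to $A'$, whose field $f'=dA'$ is of the same type. By (\ref{three}), $A'=hA$ and $f'=hf$ with one function $h$. But $f'=hf+dh\wedge A$, so $dh\wedge A=0$, and $dh=\mu A$ for some function $\mu$. Differentiating $dh\wedge A=0$ gives $\mu\,A\wedge f=0$. Thus $\mu=0$, and $h$ is locally constant.

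Suppose that this holds on a dense open subset of $M$ and that $f$ vanishes nowhere. By continuity $f'$ is a multiple of $f$ at every point. The multiplier is smooth and extends $h$. Its differential vanishes on a dense set, so it is a single constant $c$, and $A'=cA$ on all of $M$. If $f'=f$, then $c=1$. If both potentials satisfy (\ref{EM}), then $c^2T[f]=T[f]\neq0$, and $c=\pm1$.

\medskip\noindent\emph{The potential from the tetrad alone.}
If (\ref{EM}) holds, then $S=\lambda^2T[G]$. Here $T[G](U,U)=\pm(G_1^2+G_2^2)$ in the non-null case, and it is also nonzero in the null case. Therefore
\begin{equation}
A=\pm\left(\frac{S(U,U)}{T[G](U,U)}\right)^{1/2}\eta .
\label{pure}
\end{equation}
This involves at most two derivatives of the tetrad and no integration.

\medskip\noindent\emph{Field equations for the tetrad.}
Call a tetrad \emph{nondegenerate of non-null type} if its timelike member is $U$ or $V$, $\eta(U)\eta(W)\neq0$, and $G\neq0$. Consider the equations
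\begin{equation}
dR=0,\qquad S=\lambda^2\,T[G]\ \ \text{with }\lambda>0,\qquad d(\lambda\eta)=\lambda G,\qquad d(\lambda\ast G)=0 .
\label{tetradEM}
\end{equation}
The second one determines $\lambda$ algebraically, so this is a system of order three for the tetrad alone. By (\ref{three}), the tetrad of any solution of (\ref{EM}) with $\chi\neq0$ is nondegenerate and satisfies (\ref{tetradEM}), after $A$ is replaced by $-A$ if necessary.

Conversely, let a nondegenerate tetrad satisfy (\ref{tetradEM}), and put $A=\lambda\eta$. Then $dA=\lambda G$ has the form (\ref{canon}) and $A$ has the form (\ref{belong}). Thus the tetrad belongs to $A$, with $\chi\neq0$ by (\ref{etaA}), and $(g,A)$ solves (\ref{EM}). The two constructions are inverse to each other, up to the signs of $A$ and of the tetrad vectors.

In the non-null case the system can be shortened. The $(V,Z)$ component of $d(\lambda\eta)$ vanishes identically. If its $(U,Z)$, $(U,W)$ and $(V,W)$ components vanish too, the computation leading to (\ref{three}) gives $d(\lambda\eta)=\lambda G$. So the third equation amounts to three scalar equations. The fourth is redundant where $G_1G_2\neq0$. Indeed, the first three and the contracted Bianchi identity give $f_{\nu\lambda}\nabla_\mu f^{\mu\lambda}=0$, and $f$ is invertible there.

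\section{Equivalence for general gauge vectors and Lorentz transformed blades}
\label{general}

Reference \cite{EQ} also considers blades obtained from those of $f$ by a local Lorentz transformation. To cover these, fix any smooth orthogonal splitting of $TM$ into a timelike and a spacelike plane field, and any one-forms $X,Y$. Define adapted tetrads, $\omega=X_1+Y_2$ and (\ref{belong}) with respect to this splitting.

\medskip\noindent\emph{Two independent scalars.}
Let $X\to X+d\Lambda$ and $Y\to Y+d\tilde\Lambda$. A prescribed adapted tetrad is attained exactly when
\begin{equation}
V\Lambda=-X(V),\qquad Z\tilde\Lambda=-Y(Z),
\end{equation}
and $(X+d\Lambda)(U)$ and $(Y+d\tilde\Lambda)(W)$ are nonzero. These are ordinary axial gauge conditions. Near any point $p$ they are solved by integration along $V$ and $Z$, with free data on transverse hypersurfaces. Choose the first hypersurface tangent to $U$ at $p$ and the second tangent to $W$. The two inequalities are then open conditions that the data can meet. Every field of boosts and rotations is therefore attained locally, always with a residual freedom of two functions of three variables.

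\medskip\noindent\emph{One scalar on both blades.}
Now $\omega\to\omega'=\omega+d\Lambda$, and $\Omega=d\omega$ is gauge invariant. If $\Omega$ vanishes on an open set, then locally $\omega'=d\psi$ there. Where $\omega'$ is regular, all the forms $d(F\circ\psi)$ with $F'\neq0$ have its tetrad, so no gauge is locally determined.

Assume from now on that $\Omega$ vanishes on no open set. Let $M_1$ be the open set where $\Omega$ has a nonzero mixed component, with one argument in each blade. Let $M_2$ be the set of interior points of $M\setminus M_1$ where $\Omega\neq0$. Their union is dense. On $M_2$, $\Omega$ has the form (\ref{canon}), and Section \ref{single} applies with $(\omega',\Omega)$ in place of $(A,f)$.

On $M_1$, take the tetrad of a regular $\omega'$ and put $N=[V,Z]$. By (\ref{cartan}),
\begin{equation}
\omega'(V)=\omega'(Z)=0,\qquad \omega'(N)=-\Omega(V,Z),\qquad
\omega'([V,N])=-V\big(\Omega(V,Z)\big)-\Omega(V,N).
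\label{values}
\end{equation}
The right sides depend only on $\Omega$ and the tetrad. They determine $\omega'$ wherever $V,Z,N,[V,N]$ form a basis. Since $\omega'$ and $\omega'_1$ span the annihilator of $D$, this happens exactly where
\[
\Delta=\omega'(N)\,\omega'_1([V,N])-\omega'_1(N)\,\omega'([V,N])\neq0 .
\]
With $\chi=d\omega'_1(V,Z)$, equation (\ref{cartan}) gives
\[
\omega'_1(N)=-\chi,\qquad \omega'_1([V,N])=-V\chi-d\omega'_1(V,N).
\]
The derivation of (\ref{symbol}) holds for any splitting. The vectors $V,Z$ contain one derivative of $\Lambda$, and $N$ contains two. Hence third derivatives enter $\Delta$ only through $V\chi$, and
\begin{equation}
\Delta=-\Omega(V,Z)\,V^\mu V^\nu Z^\rho\,\nabla_\mu\nabla_\nu\nabla_\rho\Lambda+\Delta_0 ,
\end{equation}
where $\Delta_0$ depends only on the two-jet of $\Lambda$.

Fix $p\in M_1$. Up to nonzero factors, $\Omega(V,Z)$ is a nonzero bilinear function of $\omega'_1(p)$ and $\omega'_2(p)$. It is therefore nonzero for a dense set of regular values of $d\Lambda(p)$. For those values $\Delta$ is a nonconstant affine function of the third derivatives. The three-jets with $\Delta(p)\neq0$ thus form an open dense set.

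Apply the Baire argument of Section \ref{single} to a countable dense subset of $M_1\cup M_2$. For a residual set of $\Lambda$, the tetrad determines $\omega+d\Lambda$ on a dense open set, and by continuity on $M$. In particular, the choice $X=Y=A$ is generically injective for any choice of blades, whenever $f$ vanishes on no open set.

\section{Conclusions}
\label{conclusions}

For a potential $A$, let $M_A$ be the open set of points near which one of the following holds: $f$ is non-null, $A$ is regular and $\chi\neq0$; or $f$ is null and $A$ is regular in the sense of Appendix I. Two potentials \emph{share their tetrad} on an open set if, near each of its points, their fields are of the same type and one tetrad belongs to both.

\begin{theorem}
Let $f=dA$ vanish nowhere on the connected spacetime $(M,g)$.
\begin{enumerate}
\item For a residual set of $\Lambda\in C^\infty(M)$, the set $M_{A+d\Lambda}$ is dense.
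\item On $M_A$, the potential is recovered from its tetrad and $f$ by (\ref{inverse}). If the Einstein-Maxwell equations hold, it is recovered up to sign from its tetrad alone by (\ref{pure}).
\item If $M_A$ is dense and a one-form $A'$ on $M$ shares its tetrad with $A$ on a dense open set, then $A'=cA$ for a constant $c$. If $dA'=f$, then $c=1$. If both solve the Einstein-Maxwell equations, then $c=\pm1$.
\item For each type, null or non-null, germs at $p$ of Einstein-Maxwell solutions $(g,\pm A)$ with $p\in M_A$ correspond one to one to germs of nondegenerate tetrads solving (\ref{tetradEM}), taken up to the sign changes allowed in their definition.
\item Let $f$ be non-null. An adapted tetrad with $\eta\neq0$ belongs to a potential of $f$ if and only if (\ref{image}) holds. One with $\eta\equiv0$ always does so locally, with the freedom of a function of two variables, and this case occurs locally whenever $g$ and $f$ are analytic. The one-jet of the tetrad at $p$, even together with $g$ and $f$, never determines $A(p)$.
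\end{enumerate}
\end{theorem}

For the first statement, the non-null set together with the interior of the null set is open and dense. The Baire argument applies to a countable dense subset of it, using the open dense sets of jets found in Section \ref{single} and Appendix I. The other statements were proved in Sections \ref{single} and \ref{state} and in Appendix I. Section \ref{general} proves the following.

\begin{theorem}
Fix any smooth orthogonal splitting into a timelike and a spacelike blade, and any gauge vectors $X,Y$.
\begin{enumerate}
\item With an independent gauge scalar on each blade, every adapted tetrad is attained locally, with the freedom of two functions of three variables.
\item With one scalar $\Lambda$, suppose that $d(X_1+Y_2)$ vanishes on no open set. Then, for a residual set of $\Lambda$, the tetrad is defined on a dense open set and determines $d\Lambda$. On an open set where $d(X_1+Y_2)=0$, no gauge is locally determined by its tetrad.
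\end{enumerate}
\end{theorem}

The equivalence is thus a bijection between generic gauge states and an explicitly described class of frame fields. It is not an isomorphism of groups, as the examples (\ref{RN}) show. Nor does it identify an arbitrary mechanical boost with a gauge transformation, since a gauge transformation never moves the blades of $f$. We make no claim about Yang-Mills fields.

\section{Appendix I}
\label{appendix}

Let $f$ be null and nonzero on an open set. Locally $f=k\wedge x$, where the one-form $k$ is null and $x$ is spacelike and orthogonal to $k$ \cite{MW}. The field does not fix $x$, which may be shifted by any multiple of $k$. A potential removes this ambiguity.

Call $A$ \emph{regular} where $g(A,k)\neq0$ and $g(A,A)\neq0$. The values of $d\Lambda(p)$ that make $A+d\Lambda$ regular at $p$ form an open dense set. For a regular $A$, shift $x$ so that it is orthogonal to $A$, and normalize it to obtain $v$. The plane spanned by $A$ and $k$ is timelike. In it, let $u$ be the unit form along $A$, and let $w$ be the unit form orthogonal to $u$ with $u+w\propto k$. Complete the coframe with $z$. Then
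\begin{equation}
A=a\,u,\qquad f=\kappa\,(u+w)\wedge v,\qquad a\kappa\neq0 ,
\label{nullform}
\end{equation}
and the timelike member is $U$ or $W$. We say that a tetrad with these properties belongs to $A$. It is unique up to the sign of $v$, the sign of $z$, and a common sign of $u$ and $w$.

Evaluating $f=da\wedge u+a\,du$ on $(W,V)$ gives $\kappa=a\,du(W,V)$. For the null type we therefore define
\begin{equation}
\eta=u,\qquad G=du(W,V)\,(u+w)\wedge v .
\end{equation}
With $\lambda=a$ we obtain $A=\lambda\eta$, $f=\lambda G$ and $A\wedge f=a\kappa\,u\wedge w\wedge v\neq0$. These are the relations (\ref{three}). Moreover
\[
T[G]=2\,du(W,V)^2\,(u+w)\otimes(u+w),\qquad T[G](U,U)=2\,du(W,V)^2\neq0 .
\]
Formulas (\ref{inverse}) and (\ref{pure}) and the uniqueness argument therefore hold for every regular potential of a null field.

Call a tetrad \emph{nondegenerate of null type} if its timelike member is $U$ or $W$ and $du(W,V)\neq0$. By the relations above, the tetrad of a regular null solution of (\ref{EM}) is nondegenerate and satisfies (\ref{tetradEM}). Conversely, if such a tetrad satisfies (\ref{tetradEM}), then $A=\lambda u$ has the form (\ref{nullform}) and solves (\ref{EM}). This completes the null case of Theorem 1.

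No condition on the twist of the rays was needed. The twist decides only whether the plane field $D=\ker A\cap\ker k$ would have sufficed. We have $f(V,Z)=0$, so $A([V,Z])=0$, while $k([V,Z])=-dk(V,Z)$. For a source-free field the rays are geodesic, and $dk(V,Z)$ measures their twist. If it is nonzero, then $V$, $Z$ and $[V,Z]$ span $\ker A$, and $D$ and $f$ determine $A$ as in (\ref{inverse}). If it vanishes identically, then $D$ is integrable, and gauge scalars that are constant on its leaves and have small gradient preserve it. In that case, which includes plane waves, it is the vector $U$ that fixes the gauge.

\end{document}
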